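\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{tm}{Theorem}
\newtheorem{prp}[tm]{Proposition}
\newtheorem{lemma}[tm]{Lemma}
\newtheorem{cor}[tm]{Corollary}
\newtheorem{prob}[tm]{Problem}
\newcommand{\fo}{\mathrel{\Lambda}}

\title{A short proof of the invertible pair characterization of strong
cocomparability graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hell, Huang, and Lin proved that a reflexive graph has a vertex ordering in
which its adjacency matrix avoids the {\em Slash} matrix, with rows $01,10$,
if and only if it has no invertible pair. We give a short self-contained
proof. An explicit formula decides the order of all constrained pairs of
vertices at once. These decisions are compatible because the values of the
formula would have to sum to zero around a directed triangle.

The proof makes no use of loops, so the theorem holds for symmetric
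$0,1$-matrices with any diagonal. In this form it also contains the invertible
pair characterization of cocomparability bigraphs.
\end{abstract}

\section{Introduction}

Several well-known classes of graphs can be described by asking that a
$0,1$-matrix be reordered so as to avoid a small submatrix; see \cite{krw} for
many problems of this kind. Here the forbidden submatrix is
\[ Slash=\left[\begin{matrix}0&1\\1&0\end{matrix}\right]. \]
The known obstructions to avoiding it are {\em invertible pairs}. Informally,
these are two rows, or two columns, such that each of their two possible
orders forces the other. Precise definitions are given in
Section~\ref{orderings}.

When rows and columns are permuted independently, the matrix is viewed as the
biadjacency matrix of a bigraph. This case was settled by Hell, Huang, Lin,
and McConnell, who call the resulting bigraphs {\em cocomparability bigraphs}.

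\begin{tm}\label{bigraph} {\rm\cite{hhlm}}
The biadjacency matrix of a bigraph can be made $Slash$-free by independent
row and column permutations if and only if the bigraph has no invertible pair.
\qed
\end{tm}

When the matrix is symmetric and one permutation acts on both rows and
columns, it is viewed as the adjacency matrix of a graph. Call a vertex
ordering {\em $Slash$-free} if the adjacency matrix, written in that order,
has no $Slash$ submatrix. A {\em strong cocomparability graph} is a reflexive
graph (one with a loop at every vertex) that has such an ordering. Hell,
Huang, and Lin introduced this class and characterized it, both by invertible
pairs and by an auxiliary graph $G^+$.

\begin{tm}\label{hhl} {\rm\cite[Theorem 12]{hhl}}
A reflexive graph $G$ is a strong cocomparability graph if and only if it has
no invertible pair, and this holds if and only if $G^+$ is bipartite.
\qed
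\end{tm}

Huang \cite{huang} later deduced from Theorem~\ref{hhl} a characterization by
weak edge-asteroids. The only proof of Theorem~\ref{hhl} that we know of is
the original one. It builds the ordering one implication class at a time. To
show that the process never gets stuck, it analyzes a shortest circuit, of
unknown length, in two cases and ten claims.

Our aim is to give a simpler proof. We orient all implication classes at once,
by the sign of an integer $\varphi$ attached to each class. Only directed
triangles then need to be excluded, and $\varphi$ sums to zero around any such
triangle. No earlier result is used. Neither is reflexivity, so we obtain the
theorem for graphs with any set of loops, with Theorem~\ref{bigraph} as a
consequence.

Several ingredients have precedents. The two configurations in the proof of
Lemma~\ref{sets} occur in \cite[Section~3]{hhlm} and as the two cases of
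\cite{hhl}. Lemma~\ref{exchange} is an analogue of the Triangle Lemma for
comparability graphs \cite{golumbic}, and related exchange statements are
proved in \cite{hhl,hhlm}. The property established in the proof of
Lemma~\ref{triangle} is the quasi-transitivity of Ghouila-Houri \cite{gh}.
Orienting classes according to a fixed numbering of the vertices, and then
examining an extremal directed triangle, is the lexicographic method of Hell
and Huang \cite{hh}. What we add is the function $\varphi$, which uses two
representatives of each class, and the cancellation argument. An example in
Section~\ref{remarks} shows the role of the second representative.

\section{$Slash$-free orderings and consistent orientations}\label{orderings}

Throughout, $G$ is a finite undirected graph in which each vertex may or may
not have a loop. We write $N(v)$ for the set of neighbours of $v$; it contains
$v$ exactly when $v$ has a loop. A {\em pair} is an ordered pair $e=(u,v)$ of
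distinct vertices, and its {\em inverse} is $e^{-1}=(v,u)$. Put
\[ F(u,v)=\bigl(N(u)\setminus N(v)\bigr)\times\bigl(N(v)\setminus N(u)\bigr). \]
The pair $e$ {\em forces} the pair $f$, written $e\fo f$, if $f\in F(e)$. Thus
$(u,v)\fo(x,y)$ means that $ux,vy$ are edges and $uy,vx$ are not. The relation
$\Lambda$ is symmetric, and $e\fo f$ implies $e^{-1}\fo f^{-1}$.

Write $e\sim f$ if there is a chain $e=e_0\fo e_1\fo\cdots\fo e_k=f$ with
$k\ge0$, and $e\approx f$ if there is such a chain with $k$ even. Both are
equivalence relations. Their classes are the {\em implication classes} and the
{\em even classes}, respectively. Note that any two pairs forced by a common
pair lie in the same even class. A pair $e$ is {\em invertible} if
$e\sim e^{-1}$.

The {\em auxiliary graph} $G^+$ has the pairs as its vertices. In it, each $e$
is adjacent to $e^{-1}$, and to $f^{-1}$ whenever $e\fo f$. (In \cite{hhl}
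every pair is also declared to force itself. The relation $\sim$, the
invertible pairs, and the graph $G^+$ are the same there as here.)

The first two propositions are the easy parts of Theorem~\ref{hhl}.

\begin{prp}\label{order}
A vertex ordering $\prec$ is $Slash$-free if and only if $u\prec v$ and
$(u,v)\fo(x,y)$ always imply $x\prec y$. In particular, a graph with a
$Slash$-free ordering has no invertible pair.
\end{prp}

\begin{proof}
Rows $u\prec v$ and columns $y\prec x$ form a $Slash$ exactly when
$(u,v)\fo(x,y)$. This proves the first statement. It follows that in a
$Slash$-free ordering no chain leads from an increasing pair to its inverse.
\end{proof}

\begin{prp}\label{aux}
The graph $G^+$ is bipartite if and only if $G$ has no invertible pair.
\end{prp}

\begin{proof}
A two-colouring of $G^+$ is proper exactly when it gives inverse pairs
different colours and is constant on each implication class. Inversion
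permutes the implication classes, so such a colouring exists exactly when no
class is its own inverse.
\end{proof}

Call $(u,v)$ {\em active} if it forces some pair, that is, if neither of
$N(u),N(v)$ contains the other. A {\em consistent orientation} is a set $D$ of
active pairs such that
\begin{itemize}
\item $D$ contains exactly one of $e,e^{-1}$ for each active pair $e$;
\item if $e\in D$ and $e\fo f$, then $f\in D$.
\end{itemize}
We regard $D$ as a digraph on the vertices of $G$, and write $u\to v$ for
$(u,v)\in D$. We say that $abc$ is a {\em directed triangle} if
$a\to b\to c\to a$. In the next three lemmas, $D$ is any consistent
orientation.

\begin{lemma}\label{triangle}
If $D$ has no directed triangle, then $G$ has a $Slash$-free ordering.
\end{lemma}

\begin{proof}
We first show that if $a\to b\to c$, then $(a,c)$ is active. Suppose that
$N(a)\subseteq N(c)$. Choose $x\in N(a)\setminus N(b)$ and
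$y\in N(b)\setminus N(c)$. Then $x\in N(c)$ and $y\notin N(a)$, so $(a,b)$ and
$(c,b)$ both force $(x,y)$. If $N(c)\subseteq N(a)$, the same choice with $a$
and $c$ exchanged again gives a pair forced by both. Either way $a\to b$
implies $c\to b$, a contradiction.

Hence a directed cycle of length at least four has a chord, and either
direction of the chord gives a shorter directed cycle. So $D$ is acyclic.
Order the vertices so that all arcs of $D$ go forward. If $u\prec v$ and
$(u,v)\fo(x,y)$, then $u\to v$, so $x\to y$ and $x\prec y$. By
Proposition~\ref{order}, the ordering is $Slash$-free.
\end{proof}

\begin{lemma}\label{sets}
For each directed triangle $abc$ there are disjoint non-empty sets $X,Y,Z$ of
vertices such that
\[ F(a,b)=X\times Y \quad\text{and}\quad
   \{F(b,c),\,F(c,a)\}=\{Y\times Z,\,Z\times X\}. \]
In particular, any $x\in X$, $y\in Y$, $z\in Z$ form a directed triangle $xyz$
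whose three arcs are forced, in some order, by the three arcs of $abc$.
\end{lemma}

\begin{proof}
Let $x\in N(a)\setminus N(b)$ and $y\in N(b)\setminus N(a)$, so that $x\to y$.
If $c$ were adjacent to just one of $x,y$, then $(x,y)$ would force $(c,b)$ or
$(a,c)$, and neither is in $D$. Since $x$ and $y$ range independently over
non-empty sets, $c$ is adjacent to all or to none of the symmetric difference
$N(a)\triangle N(b)$. Thus all vertices of $N(a)\triangle N(b)$ have the same
number of neighbours in $T=\{a,b,c\}$. The same applies to
$N(b)\triangle N(c)$ and to $N(c)\triangle N(a)$.

A vertex with one or two neighbours in $T$ lies in two of these three
symmetric differences. So any two such vertices lie in a common one, and have
the same number of neighbours in $T$. If this number is one, let $X,Y,Z$
consist of the vertices whose only neighbour in $T$ is $a,b,c$, respectively.
Then
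\[ F(a,b)=X\times Y,\qquad F(b,c)=Y\times Z,\qquad F(c,a)=Z\times X. \]
If it is two, let $X,Y,Z$ consist of the vertices whose only non-neighbour in
$T$ is $b,a,c$, respectively. Then
\[ F(a,b)=X\times Y,\qquad F(b,c)=Z\times X,\qquad F(c,a)=Y\times Z. \]
The sets are non-empty because the arcs of $abc$ are active.
\end{proof}

\begin{lemma}\label{exchange}
If $abc$ is a directed triangle and $(a,b)\approx(a',b')$, then
$(b,c)\approx(b',c)$ and $(c,a)\approx(c,a')$. Consequently $a'b'c$ is a
directed triangle.
\end{lemma}

\begin{proof}
By induction on the length of an even chain, we may assume that
$(a,b)\fo(x,y)\fo(a',b')$. By Lemma~\ref{sets}, there is a directed triangle
$xyz$ such that $(b,c)$ forces $(y,z)$ or $(z,x)$. Apply Lemma~\ref{sets}
again, now to $xyz$, and call the resulting sets $A,B,C$.

Since $F(x,y)=A\times B$, we have $a,a'\in A$ and $b,b'\in B$. Since forcing
is symmetric, $(b,c)$ lies in $B\times C$ or in $C\times A$. As $b\notin C$,
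this gives $c\in C$. Therefore $(b,c)$ and $(b',c)$ both lie in $B\times C$,
and so are forced by a common arc of $xyz$. The same holds for $(c,a)$ and
$(c,a')$, which both lie in $C\times A$.
\end{proof}

\section{The main result}

\begin{tm}\label{sufficient}
Every graph without an invertible pair has a $Slash$-free ordering.
\end{tm}

The idea is to treat the vertices as numbers, so that the differences $v-u$
sum to zero over the arcs $(u,v)$ of any triangle. We turn this difference
into an invariant of implication classes in two steps. First we evaluate it on
one representative of each even class. Then we add the values of two even
classes that force each other. The first step preserves the zero sum by
Lemma~\ref{exchange}, and the second by Lemma~\ref{sets}.

\begin{proof}
Name the vertices $1,2,4,\dots,2^{n-1}$. By uniqueness of binary expansions,
any vertices $p,q,r,s$, distinct or not, satisfy
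\begin{equation}\label{binary}
p+q=r+s\quad\Longrightarrow\quad (p,q)=(r,s)\ \text{ or }\ (p,q)=(s,r).
\end{equation}
No even class contains a pair together with its inverse. So by \eqref{binary},
the even class of a pair $e$ has a unique member $(p,q)$ with $p+q$ minimum.
Denote this member by $e^*$, and put $d(e)=q-p$. Then $d$ is constant on even
classes, and $d(e^{-1})=-d(e)$. For an active pair $e$, define
\[ \varphi(e)=d(e)+d(f),\qquad\text{where } e\fo f. \]
All choices of $f$ lie in one even class, so $\varphi$ is well defined. Let
$D$ be the set of active pairs $e$ with $\varphi(e)>0$.

We check that $D$ is a consistent orientation. The definition gives
$\varphi(e^{-1})=-\varphi(e)$, and $\varphi(e)=\varphi(f)$ whenever $e\fo f$.
It remains to see that $\varphi(e)\ne0$. Let $e\fo f$, $e^*=(p,q)$, and
$f^*=(r,s)$. If $\varphi(e)=0$, then $q+s=p+r$. Since $q\ne p$, it follows
from \eqref{binary} that $(r,s)=(q,p)$. But then
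$(p,q)\sim e\sim f\sim(q,p)$, and $(p,q)$ is invertible.

Next we show that every directed triangle $abc$ of $D$ satisfies
\begin{equation}\label{zero}
d(a,b)+d(b,c)+d(c,a)=0.
\end{equation}
If some arc $e$ of the triangle differs from $e^*$, replace it by $e^*$ and
keep the third vertex. By Lemma~\ref{exchange}, the result is a directed
triangle whose arcs lie in the same three even classes. So the left side of
\eqref{zero} is unchanged, while the sum of the three vertices decreases.
After finitely many steps every arc satisfies $e=e^*$. For such a triangle,
\eqref{zero} reads $(b-a)+(c-b)+(a-c)=0$.

Now suppose that $D$ has a directed triangle $abc$. By Lemma~\ref{sets}, its
arcs force, in some order, the arcs of a directed triangle $xyz$. Adding
\eqref{zero} for $abc$ and for $xyz$ gives
\[ \varphi(a,b)+\varphi(b,c)+\varphi(c,a)=0. \]
This is impossible, since all three terms are positive. Hence $D$ has no
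directed triangle, and Lemma~\ref{triangle} gives the required ordering.
\end{proof}

Together with Propositions~\ref{order} and~\ref{aux}, this yields the full
characterization. Its reflexive case is Theorem~\ref{hhl}.

\begin{tm}\label{main}
For a graph $G$ with any set of loops, these conditions are equivalent:
\begin{enumerate}
\item[(i)] $G$ has a $Slash$-free ordering;
\item[(ii)] $G$ has no invertible pair;
\item[(iii)] $G^+$ is bipartite. \qed
\end{enumerate}
\end{tm}

\begin{cor}
Given a graph on $n$ vertices, one can find in time $O(n^4)$ either a
$Slash$-free ordering or a chain joining some pair to its inverse.
\end{cor}

\begin{proof}
Construct and search the graph of the relation $\Lambda$ on the active pairs,
in time $O(n^4)$. If a component contains a pair and its inverse, return a
path between them. Otherwise read off the even classes: they are the two sides
of each bipartite component, and the whole of each other component. Computing
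$\varphi$ takes $O(n^2)$ additions and comparisons of $O(n)$-bit integers.
Return a topological ordering of $D$.
\end{proof}

\section{Concluding remarks and an open problem}\label{remarks}

It would be simpler still to orient each implication class so that its pair of
smallest sum is increasing, but that rule fails. Take the reflexive $K_{3,2}$
with parts $K=\{1,2,4\}$ and $\{8,16\}$. One implication class is the union of
the even classes $K\times\{8\}$ and $\{16\}\times K$. Its pair of smallest sum
is $(1,8)$. The pair $(8,16)$ forces only itself. So the rule produces the
directed triangle $1\to8\to16\to1$. With both representatives we get
$\varphi(1,8)=(8-1)+(1-16)<0$, and the $Slash$-free ordering $8,1,2,4,16$.

The freedom to choose the loops lets us recover Theorem~\ref{bigraph}. Let $H$
be a bigraph whose biadjacency matrix $M$ has row set $R$ and column set $C$.
The invertible pairs of $H$ are defined in \cite{hhlm} by chains that use only
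the forcings between a pair in $R$ and a pair in $C$. Let $G$ be the graph
with adjacency matrix
\[ \left[\begin{matrix}J&M\\ M^T&0\end{matrix}\right], \]
where $J$ is the all-ones matrix. For $r\in R$ and $c\in C$ we have
$N(c)\subseteq R\subseteq N(r)$, so no pair meeting both $R$ and $C$ is active.
Since the diagonal blocks are constant, the forcings of $G$ are exactly the
forcings of $H$ just described. Hence $G$ and $H$ have the same invertible
pairs. Moreover, by Proposition~\ref{order}, an ordering of $G$ is
$Slash$-free if and only if its restrictions to $R$ and $C$ make $M$
$Slash$-free. Thus Theorem~\ref{bigraph} is Theorem~\ref{main} applied to $G$.

Exchanging $0$'s and $1$'s turns $Slash$ into the two-by-two identity matrix.
So Theorem~\ref{main} also determines which symmetric $0,1$-matrices can avoid
that submatrix. The case of zero diagonal gives the strong comparability
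graphs of \cite{hhl}.

Our argument does need the matrix to be symmetric. Otherwise two indices are
subject to one set of forcings as rows and to another as columns, and the
pairs they force need not lie in one even class. We do not know the answer to
the following.

\begin{prob}
Can one decide in polynomial time whether an arbitrary square $0,1$-matrix can
be made $Slash$-free by applying one permutation to both its rows and its
columns?
\end{prob}

\end{document}
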